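# Hybridization of Su-Schrieffer-Heeger edge modes in a mass-disordered oscillator chain beyond the two-level approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze the mid-gap doublet of a free chain of alternating light and heavy random masses, a mechanical form of the Su-Schrieffer-Heeger (SSH) model. A projected two-level model predicts that the mean hybridization of the doublet decays as $nr^n$, where $n$ is the number of cells and $r$ is the mass ratio. We replace the projection by an exact reduction that keeps all disorder correlations, and we find a sharp threshold in the mass tolerance. Below it, we obtain the exact decay rate for masses with a bounded density. This rate is always smaller than $\ln(1/r)$. For well-separated discrete masses, the mean hybridization equals the probability of a mirror-symmetric chain up to a bounded factor. Above the threshold, exponential decay is lost although the band gap is open. At weak disorder, we derive an explicit formula whose relative error vanishes up to lengths of the order of the inverse disorder variance.

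## 1. Introduction

The SSH chain is the standard example of bulk-boundary correspondence in one dimension [1,2]. When it ends on weak bonds, each boundary binds one state, and tunneling mixes the two into a nearly degenerate doublet. Disorder that breaks chiral symmetry detunes the two ends and competes with this mixing.

Mechanical systems make the competition visible. A free diatomic chain ending on light masses has surface modes in its gap [3], and these are SSH edge states in bond coordinates [4]. Lu, Modi, Delnour and Hilke recently imaged them in a suspended chain of eleven blocks [5]. They explained the observed splitting $\Delta E$ and hybridization $\mathcal H$ by projecting onto the two clean edge states. Neglecting hopping disorder and correlations, and treating the detuning as Gaussian, they obtained

$$
\langle\Delta E^2\rangle=4\tau^2+\sigma^2,\qquad
\langle\mathcal H\rangle_{\rm th}=\frac{2\tau}{\sqrt{2\pi}\,\sigma}\,e^{\tau^2/\sigma^2}K_0\!\left(\frac{\tau^2}{\sigma^2}\right).\tag{1}
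$$

Here $\tau\simeq(1-r^2)r^{n-1/2}$ and $\sigma^2\simeq2\langle v^2\rangle(1-r^2)/(1+r^2)$, with $\langle v^2\rangle$ the onsite variance. (The printed $\tau$ in Ref. [5] contains $r^{2n}$. Their basis states give $r^n$, which also reproduces their quoted $\langle\mathcal H\rangle_{\rm th}\simeq0.23$.)

Related work treats the Lyapunov exponent of the disordered SSH chain at fixed energy [6] and the persistence of gaps in aperiodic chains [7,8]. Splitting statistics and large deviations have been studied for end states pinned near zero energy by a symmetry [9–11]. Disorder is also known to enhance tunneling through a gap [12,13], and mirror symmetry to induce tunneling in random potentials [14]. With random masses, the edge frequencies are themselves random and correlated with the tunneling amplitude. To our knowledge, Eq. (1) is the only available prediction for the mean hybridization in this setting.

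To go beyond it, we reduce the full chain exactly to its two end masses. We then determine the decay of $\langle\mathcal H\rangle$ at finite disorder, in Eqs. (15), (18) and (20), and its weak-disorder form, in Eq. (21). The splitting formula in Eq. (1) turns out to be asymptotically correct, whereas the hybridization formula is too small by a factor exponential in $n$. All results are analytical.

## 2. Exact reduction of the mass chain to a two-level problem

We consider $N=2n+1$ independent masses $m_i$ joined by springs of stiffness $k$. The odd masses share a distribution with mean $m$ and extreme values $m_\pm>0$. The even masses share one with mean $M$ and extreme values $M_\pm$. We assume $m_+<M_-$ and that at least one distribution is nondegenerate, and we set $r=m/M$.

With $\lambda=\omega^2/k$, the normal modes solve $Q(\lambda)x=0$. The matrix $Q$ is tridiagonal, with off-diagonal entries $-1$. Its diagonal entries are $2-\lambda m_i$ in the interior and $1-\lambda m_i$ at the two ends.

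The eigenvalues $0=\lambda_0<\dots<\lambda_{2n}$ are simple. The doublet is $\lambda_-=\lambda_n$, $\lambda_+=\lambda_{n+1}$, with splitting $\Delta=\lambda_+-\lambda_-$. The SSH energy is $E=\sqrt{mM}(\lambda_c-\lambda)$, where $\lambda_c=1/m+1/M$. In terms of the bond amplitudes $q_i=x_i-x_{i+1}$, we use the hybridization measure of Ref. [5],

$$
\mathcal H=\operatorname{sech}\Big[\frac12\sum_\pm\big|\ln|q_1^\pm/q_{2n}^\pm|\big|\Big].\tag{2}
$$

Let $A$ be the block of $Q$ on sites $2,\dots,2n$, and put $\alpha_i=|2-\lambda m_i|$. In the common gap $J=(2/M_-,\,2/m_+)$, the diagonal of $A$ is $+\alpha_i$ on light sites and $-\alpha_i$ on heavy sites. Hence

$$
\sum_i(-1)^{i+1}x_i(Ax)_i=\sum_i\alpha_ix_i^2,\tag{3}
$$

so $G=A^{-1}$ exists and $\|G\|\le1/\min_i\alpha_i$. Since $A$ is negative definite on the heavy sites and positive definite on the light ones, it has exactly $n$ negative eigenvalues.

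The absolute determinant of the segment $i,\dots,j$, taken with diagonal $2-\lambda m_l$, obeys

$$
D_{i,j}=\alpha_jD_{i,j-1}+D_{i,j-2},\qquad D_{i,i-1}=1,\quad D_{i,i-2}=0.\tag{4}
$$

We write $D=D_{2,2n}$. Following the continued-fraction approach of Dyson and Schmidt [15], we also write $[\alpha_i,\alpha_{i+1},\dots]=1/(\alpha_i+1/(\alpha_{i+1}+\cdots))$. Eliminating the interior gives $F(\lambda)(x_1,x_N)^T=0$, with

$$
F=\begin{pmatrix}f_L&g\\ g&f_R\end{pmatrix},\qquad
f_L=\lambda m_1-1-[\alpha_2,\dots,\alpha_{2n}],\qquad g=\frac{(-1)^n}{D},\tag{5}
$$

and $f_R$ the mirror image of $f_L$. The matrix $-F$ is the Schur complement of $A$, so additivity of inertia gives

$$
\#\{j\ge0:\lambda_j<\lambda\}=n+\#\{\text{positive eigenvalues of }F(\lambda)\}.\tag{6}
$$

Only $\lambda_\pm$ can therefore lie in $J$.

From now on, $W$ is a compact subinterval of $J$. The constants $C$ and $\theta<1$ may change from line to line, but do not depend on $n$ or on the realization. The symbol $\asymp$ denotes equality up to such constant factors.

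Because $\partial_\lambda G=G\,{\rm diag}(m_i)\,G$, we have $m_-\le\partial_\lambda F\le C$ on $W$. Likewise, $F$ is nondecreasing in every mass. The eigenvalues $\varphi_1>\varphi_2$ of $F$ thus increase with $\lambda$, with slopes in $[m_-,C]$.

Suppose that $\lambda_\pm\in W$. Then $\varphi_1(\lambda_-)=\varphi_2(\lambda_+)=0$, and for $\lambda_-\le\lambda\le\lambda_+$,

$$
\Omega(\lambda)\equiv\sqrt{(f_L-f_R)^2+4g^2}
=[\varphi_1(\lambda)-\varphi_1(\lambda_-)]+[\varphi_2(\lambda_+)-\varphi_2(\lambda)]\asymp\Delta .
$$

Since $\varphi_2<f_R<\varphi_1$, the function $f_R$ has a zero $\lambda_R$ in this interval. The null vectors of $F$ satisfy exactly

$$
h_\pm\equiv\operatorname{sech}\ln|x_1^\pm/x_N^\pm|=\frac{2|g(\lambda_\pm)|}{\Omega(\lambda_\pm)}.\tag{7}
$$

The end equations give $|q_1/q_{2n}|=(m_1/m_N)|x_1/x_N|$. Using $\operatorname{sech}y\asymp e^{-|y|}$, we find

$$
\mathcal H\asymp\sqrt{h_+h_-}\asymp\frac{1}{\Delta\sqrt{D(\lambda_+)D(\lambda_-)}}.\tag{8}
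$$

The clean tunneling amplitude of Eq. (1) has been replaced by a random determinant evaluated at a random frequency.

## 3. Determinant estimates and edge-mode frequencies

We use four properties of the determinants. Let $\alpha>0$ be a lower bound for all $\alpha_i$ on $W$.

(a) Expansion across a bond gives $D_{i,l}=D_{i,j}D_{j+1,l}+D_{i,j-1}D_{j+2,l}$. Therefore

$$
D_{i,j}D_{j+1,l}\le D_{i,l}\le(1+\alpha^{-2})D_{i,j}D_{j+1,l}.\tag{9}
$$

(b) Equation (4) gives $D_{i,j}\ge(1+\alpha^2)D_{i,j-2}$, so $C^{-n}\le|g|\le C\theta^n$.

(c) $D_{i,j}$ has positive coefficients and degree one in each $\alpha_l$. The derivative of $\ln D_{i,j}$ is thus bounded by $C$ with respect to any one mass, and by $C(j-i+1)$ with respect to $\lambda$. As a polynomial in $\lambda$, the determinant has only real zeros, none of them in $J$. Hence $\ln D_{i,j}$ is concave and $1/D_{i,j}$ is convex on $J$.

(d) The map $T_{i,j}(y)=[\alpha_i,\dots,\alpha_{j-1},\alpha_j+y]$ satisfies, for $y,y'\ge0$,

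$$
|T_{i,j}(y)-T_{i,j}(y')|=\frac{|y-y'|}{(D_{i,j}+yD_{i,j-1})(D_{i,j}+y'D_{i,j-1})}.\tag{10}
$$

This never exceeds $1/(D_{i,j}D_{i,j-1})$. For $y,y'\le1/\alpha$ it is $\asymp|y-y'|/D_{i,j}^2$.

In a clean semi-infinite chain with masses $m'<M'$, the continued fraction in Eq. (5) equals $m'/M'$ at $\lambda=1/m'+1/M'$. There $f_L=0$, which is the surface mode of Ref. [3]. The extreme values of this eigenvalue are

$$
a=1/m_++1/M_+,\qquad b=1/m_-+1/M_- .
$$

We say that the disorder is *below threshold* if

$$
2/M_-<a,\qquad b<2/m_+ .\tag{11}
$$

In that case we take $W$ to be a neighborhood of $[a,b]$. Monotonicity in the masses, with (b) and (d), gives $F(a)\le C\theta^n$ and $F(b)\ge-C\theta^n$. For large $n$, every realization then has exactly two modes in $J$, and

$$
a-C\theta^n\le\lambda_-<\lambda_+\le b+C\theta^n.\tag{12}
$$

To find the splitting, continue each half of the chain to infinity with fresh independent masses. This changes $f_L$ and $f_R$ by $O(\theta^n)$. Since $g=O(\theta^n)$ as well,

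$$
\Delta=|\Lambda-\Lambda'|+O(\theta^n),\tag{13}
$$

where $\Lambda$ and $\Lambda'$ are independent copies of the root in $[a,b]$ of $\lambda m_1-1=[\alpha_2,\alpha_3,\dots]$.

## 4. Hybridization of the edge modes

### 4.1. Continuous mass distributions

By Eq. (9) and independence, $\langle1/D_{1,2n}\rangle$ is submultiplicative in $n$, and supermultiplicative after division by $1+\alpha^{-2}$. Fekete's lemma then defines a rate $\gamma(\lambda)>0$ such that, for every $n$,

$$
e^{-n\gamma(\lambda)}\le\langle1/D_{1,2n}(\lambda)\rangle\le(1+\alpha^{-2})\,e^{-n\gamma(\lambda)}.\tag{14}
$$

Up to sign, $\gamma$ is the generalized Lyapunov exponent of order $-1$ [16]. Equation (14) brackets it by finite-dimensional integrals.

*Below threshold, if the light masses have a bounded probability density, then*

$$
e^{-\kappa n-o(n)}\le\langle\mathcal H\rangle\le Cn\,e^{-\kappa n},\qquad\kappa=\min\{\gamma(a),\gamma(b)\}.\tag{15}
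$$

For the upper bound, put $y=1/D(a)+1/D(b)$. Equation (12) and property (c) give $1/D(\lambda_\pm)\le Cy$. Moreover, $|f_L(\lambda_R)|\le\Omega(\lambda_R)\le C\Delta$, so Eq. (8) yields

$$
\mathcal H\le\min\{1,\;Cy/|f_L(\lambda_R)|\}.
$$

Neither $y$ nor $\lambda_R$ depends on $m_1$, while $f_L(\lambda_R)$ is affine in $m_1$ with slope $\lambda_R>2/M_-$. Averaging over $m_1$ first, as in a Wegner estimate [17], gives at most $Cy\ln(2+1/y)\le Cny$. Equations (9) and (14) then give the upper bound.

For the lower bound, fix a small $\eta>0$. Require the first and last $2\ell$ masses to be close to their largest values. By (b) and (d), we can choose $\ell$ and the closeness so that $\|F(a)\|\le\eta$ for all large $n$. This event has a fixed positive probability.

On this event, $|\lambda_\pm-a|\le\eta/m_-$. Equations (8) and (9), with (c), give

$$
\mathcal H\ge C_\ell^{-1}e^{-C\eta n}/D_{2\ell+1,N-2\ell}(a).
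$$

The last determinant is independent of the constrained masses, so $\liminf n^{-1}\ln\langle\mathcal H\rangle\ge-\gamma(a)-C\eta$. We let $\eta\to0$ and repeat the argument at $b$ with the smallest masses. This proves Eq. (15).

The rate can be compared explicitly with Eq. (1). Since $D$ is affine in each mass, $\langle D\rangle$ is the determinant of the clean chain with masses $m$ and $M$. By Eq. (4), this grows like $z^n$, where

$$
z+z^{-1}=2+(2-\lambda m)(\lambda M-2)=r+r^{-1}-E^2.
$$

Jensen's inequality gives $\gamma\le\ln z$. With $E_*=\sqrt{mM}\max\{\lambda_c-a,\,b-\lambda_c\}>0$,

$$
\kappa\le\operatorname{arcosh}\frac{r+r^{-1}-E_*^2}{2}<\ln\frac1r.\tag{16}
$$

Thus $\langle\mathcal H\rangle/\langle\mathcal H\rangle_{\rm th}$ diverges exponentially at every nonzero disorder strength in this class.

As an example, read the masses of Ref. [5], $(23.6\pm3.5)$ g and $(59.3\pm5.9)$ g, as ranges of uniform distributions. Equation (11) then holds, and $\kappa<0.87$, whereas $\ln(1/r)=0.92$.

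### 4.2. Discrete mass distributions

Masses assembled from identical inserts take finitely many values. Let $\pi_i$ be the probability that two independent samples of $m_i$ coincide. The chain is mirror symmetric with probability

$$
P_n=\prod_{i=1}^n\pi_i=\pi_1^{\lceil n/2\rceil}\pi_2^{\lfloor n/2\rfloor}.
$$

Let $Y_i(\lambda)$ be the smallest interval containing all infinite fractions $[\alpha_i,\alpha_{i+1},\dots]$ built from allowed masses. It depends only on the parity of $i$, and its endpoints are fractions of period two. We call the masses *separated* if any two distinct values $\mu,\mu'$ allowed at a site $i$ satisfy

$$
\lambda|\mu-\mu'|>|Y_{i+1}(\lambda)|\qquad\text{for all }\lambda\in[a,b].\tag{17}
$$

By continuity, this holds with a margin on a neighborhood of $[a,b]$.

*Below threshold, separated masses satisfy*

$$
P_n\le\langle\mathcal H\rangle\le CP_n.\tag{18}
$$

The decay rate is therefore $-\frac12\ln(\pi_1\pi_2)$, independent of the mass ratio and of the mass values.

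The lower bound holds for every $n$. A mirror-symmetric chain has modes of definite parity, so $\mathcal H=1$.

For the upper bound, we may take $n$ large. Let $j\le n$ be the first index with $m_j\ne m_{N+1-j}$, and write $D^{(j)}=D_{j,N+1-j}$ for the determinant of the middle segment. The fractions in $f_L$ and $f_R$ agree before level $j$, and their tails beyond level $j$ lie within $C\theta^n$ of $Y_{j+1}$. Equations (17) and (10) give

$$
|f_L-f_R|\ge C^{-1}D_{2,j-1}^{-2},
$$

where $D_{2,j-1}$ is read as 1 for $j\le2$. On the other hand, Eq. (9) gives $D\ge C^{-1}D_{2,j-1}^2D^{(j)}$.

The matching outer segments therefore cancel in Eq. (7), leaving $h_\pm\le C/D^{(j)}(\lambda_\pm)$. Using Eq. (12), property (c) and independence,

$$
\langle\mathcal H\rangle\le P_n+C\sum_{j=1}^nP_{j-1}\sum_{\lambda=a,b}\langle1/D^{(j)}(\lambda)\rangle .
$$

Let $\nu$ label the configurations of the middle segment, with probabilities $p_\nu$. Then $\sum_\nu p_\nu^2=\prod_{i=j}^{N+1-j}\pi_i\le(P_n/P_{j-1})^2$. The Cauchy-Schwarz inequality gives

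$$
P_{j-1}\langle1/D^{(j)}\rangle\le P_n\Big[\sum_\nu(D^{(j)}_\nu)^{-2}\Big]^{1/2}.\tag{19}
$$

The remaining sum is a total length. By Eq. (17), the intervals $T_{j,l}(Y_{l+1})$ belonging to different configurations are disjoint. By Eq. (10), their lengths are $\asymp D_{j,l}^{-2}$.

Adding a site replaces each interval by subintervals. At a site with several allowed masses these leave a gap, which by Eq. (10) is at least a fixed fraction of the parent interval. Every cell contains such a site, so the sum in Eq. (19) is at most $C\theta^{n-j}$. Summing over $j$ proves Eq. (18).

The same estimate at $\lambda_c$, combined with Jensen's inequality, shows that $r<\sqrt{\pi_1\pi_2}$. Equation (1) is again exponentially too small.

For a concrete case, take heavy masses of 59.3 g and light masses of 20.1 g or 27.1 g with equal probability. Equation (11) holds. Throughout $[a,b]$ we have $Y_2\subset[0.23,0.54]$, while $\lambda|\mu-\mu'|>0.37$. Hence $\langle\mathcal H\rangle\asymp2^{-n/2}$. The lower bound in Eq. (18) compares with Eq. (1) as follows.

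| Blocks $N$ | Lower bound $P_n$ | Eq. (1) |
|---|---|---|
| 21 | $3.1\times10^{-2}$ | $5.8\times10^{-3}$ |
| 41 | $9.8\times10^{-4}$ | $1.3\times10^{-6}$ |

### 4.3. Disorder above the threshold

The condition in Eq. (11) is sharp. *If $b>2/m_+$ or $a<2/M_-$, then for any mass distributions*

$$
\lim_{n\to\infty}n^{-1}\ln\langle\mathcal H\rangle=0.\tag{20}
$$

The mechanism is that the end modes leave $J$, so that a Lifshitz-type fluctuation [18] in the middle of the chain can supply both central modes.

Suppose first that $b>\lambda_*\equiv2/m_+$. This forces $m_-<m_+$, and we fix $m'$ strictly between them. Divide the chain into two arms of $p$ sites and a center whose length stays bounded as $n\to\infty$.

*The arms.* Call an arm admissible if:

1. a fixed number of its outer masses are close to their smallest values;
2. each subsequent complete block of $\ell$ cells contains a light mass below $m'$.

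For any $\eta>0$, a large $\ell$ makes the probability of this event at least $C_\ell^{-1}e^{-\eta n}$.

For the clean chain $(m_-,M_-)$, the point $\lambda_*$ lies in the gap and below the edge eigenvalue $b$, so $f_L(\lambda_*)<0$. By (d), condition 1 can be chosen so that $f_L\le-C^{-1}$ for $\lambda\in J$ near $\lambda_*$, whatever the remaining masses and the length.

Let $Q_p$ and $A_p$ be the blocks of $Q$ on sites $1,\dots,p$ and $2,\dots,p$. At $\lambda_*$, Eq. (3) still holds. It controls $x$ on all heavy sites and, by condition 2, on one light site per block. The three-term recursion then controls the other sites, so

$$
\|x\|^2\le C_\ell\big(\|x\|\,\|A_px\|+\|A_px\|^2\big).
$$

Thus $A_p^{-1}$ is bounded. Its Schur complement in $Q_p$ is bounded away from zero by condition 1. Hence $\|Q_p^{-1}\|\le C_\ell$ at $\lambda_*$, and also for $|\lambda-\lambda_*|\le\zeta$ when $\zeta$ is small. On this interval, $|\partial_\lambda\ln|\det Q_p||\le C_\ell n$.

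The values of $\ln|\det Q_p(\lambda_*)|$ for admissible arms lie in at most $C_\ell n$ unit intervals. By the Cauchy-Schwarz inequality, both arms are admissible and fall in the same interval with probability at least $e^{-2\eta n}/(C_\ell n)$.

*The center.* Require its light masses to be so close to $m_+$ that $2-(\lambda_*+\zeta)m_i\le-\zeta m_+/2$. This has a fixed positive probability. At $\lambda_*+\zeta$, eliminating the $n$ heavy sites from $A$ leaves the quadratic form

$$
\sum_{i\ \rm odd}(2-\lambda m_i)x_i^2+\sum_{i\ \rm even}\frac{(x_{i-1}+x_{i+1})^2}{\alpha_i}.
$$

This form is negative on a vector with alternating entries $\pm1$ on sufficiently many consecutive light sites of the center. We choose the center long enough for two such vectors with separated supports. Then $A$, and hence $Q$, has at least $n+2$ negative eigenvalues, so $\lambda_+<\lambda_*+\zeta$.

At $\lambda_*-\zeta$ we have $f_L,f_R\le-C^{-1}$ and $g\to0$. Equation (6) gives $\lambda_-\ge\lambda_*-\zeta$ for large $n$.

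*The end amplitudes.* For either mode, the first $p$ equations give $x_{p+1}=x_1\det Q_p$ and $|x_p|\le C_\ell|x_{p+1}|$. The right arm obeys the mirrored relations. Transfer across the center changes the norm of a pair of neighboring amplitudes by a bounded factor. Therefore

$$
\big|\ln|x_1/x_N|\big|\le C_\ell\zeta n+O(1).
$$

It follows that $\liminf n^{-1}\ln\langle\mathcal H\rangle\ge-2\eta-C_\ell\zeta$. Letting $\zeta\to0$ and then $\eta\to0$ proves Eq. (20).

If $a<\lambda_*\equiv2/M_-$, the roles are exchanged. The outer masses are taken near their largest values, each block contains a heavy mass bounded away from $M_-$, and the heavy masses of the center are close to $M_-$. Then $F(\lambda_*+\zeta)$ is positive definite. Eliminating the light sites shows that $A(\lambda_*-\zeta)$ has at least $n+1$ positive eigenvalues. Again $|\lambda_\pm-\lambda_*|\le\zeta$, and the rest is unchanged.

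For equal relative tolerances, $m_\pm=m(1\pm\epsilon)$ and $M_\pm=M(1\pm\epsilon)$, the threshold is

$$
\epsilon_c=\frac{1-r}{3+r}.
$$

At the mass ratio of Ref. [5] this is 18%, whereas $J$ stays open up to $(1-r)/(1+r)=43\%$.

### 4.4. Weak disorder

Write $m_i=\bar m_i(1+\epsilon\xi_i)$, where $\bar m_i$ is $m$ or $M$. The $\xi_i$ are independent, bounded and centered, with laws that depend only on the parity of $i$. We assume that $\xi_1$ has a bounded, piecewise continuous density $\rho$. Define

$$
X=\sum_{i\ge1}r^{i-1}\xi_i,\qquad s^2=\langle\xi_1^2\rangle+\langle\xi_2^2\rangle,\qquad t=n\epsilon^2,\qquad\delta=2r^n/\epsilon,
$$

and let $X'$ be an independent copy of $X$.

*For every fixed $T$, as $\epsilon\to0$ and uniformly in $1\le n\le T/\epsilon^2$,*

$$
\langle\mathcal H\rangle=[1+o(1)]\;e^{ts^2}\left\langle\frac{\delta\;e^{t(1-r^2)X^2}}{\sqrt{\delta^2+(X-X')^2}}\right\rangle.\tag{21}
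$$

Setting $t=0$ and replacing $X$ by a Gaussian recovers Eq. (1), since $2\tau/\sigma=\delta/\sqrt{2\langle X^2\rangle}$. Let $p_X$ be the density of $X$, which is continuous because it is a convolution involving two bounded densities. For $\delta\to0$, Eq. (21) gives

$$
\frac{\langle\mathcal H\rangle}{\langle\mathcal H\rangle_{\rm th}}=[1+o(1)]\;2\sqrt{\pi\langle X^2\rangle}\;e^{ts^2}\int p_X(x)^2e^{t(1-r^2)x^2}dx.\tag{22}
$$

To prove Eq. (21), it suffices to consider sequences along which $t$ converges and $\delta$ has a limit in $[0,\infty]$. If $n$ stays bounded, both sides tend to 1, because the clean chain is mirror symmetric with a simple spectrum. We therefore let $n\to\infty$.

Let $x$ solve the interior equations with $x_1=1$ and $x_N=0$. Then $\partial f_L/\partial m_i=\lambda x_i^2$ and $\partial_\lambda f_L=\sum_im_ix_i^2$. In the clean semi-infinite chain at $\lambda_c$, one has $\bar m_ix_i^2=mr^{i-1}$. Since $G$ is bounded, Taylor expansion gives

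$$
f_{L,R}=(1+r)\,\epsilon\,[u+X_{L,R}+o(1+\delta)],\qquad u=\frac{m(\lambda-\lambda_c)}{(1-r^2)\epsilon},\tag{23}
$$

for $\lambda-\lambda_c=O(\epsilon+r^n)$. Here $X_L$ and $X_R$ are the first $n$ terms of $X$, counted from the left and right ends.

The clean determinant is $\bar D=(\lambda M-2)(z^n-z^{-n})/(z-z^{-1})$. At $\lambda_c$ it equals $(r^{-n}-r^n)/(1+r)$. We accordingly define a weight $w$ by

$$
2|g(\lambda)|=(1+r)\,\epsilon\,\delta\,w(\lambda).
$$

*The case $\lim\delta>0$.* Here $n=O(\ln1/\epsilon)$. Property (c) gives $w\to1$ uniformly, and $\lambda_\pm-\lambda_c=O(\epsilon+r^n)$. By Eqs. (7) and (23), both $h_\pm$ equal $\delta/\sqrt{\delta^2+(X_L-X_R)^2}+o(1)$. The same holds for $\mathcal H$, because $\mathcal H$ lies between $h_+$ and $h_-$ up to a factor $1+O(\epsilon)$. Since $t\to0$, Eq. (21) follows.

*The case $\delta\to0$.* For bounded $u$, property (c) gives $|\ln w|\le C(1+n\epsilon)$. Treating $n\le1/\epsilon$ and $n>1/\epsilon$ separately shows that $\delta w\to0$ uniformly. Hence $F(\lambda_c)=O(\epsilon)$, and the doublet lies at bounded $u$.

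To expand $w$, put $V=\lambda\epsilon\,{\rm diag}(\bar m_i\xi_i)$ and let $\bar G$ be the clean resolvent. Then

$$
\ln z=\ln(1/r)-(1-r^2)\epsilon^2u^2+O(\epsilon^4),
$$

$$
\ln(\bar D/D)={\rm tr}\,\bar GV+\tfrac12{\rm tr}(\bar GV)^2+O(n\epsilon^3).
$$

At $\lambda_c$, the continued fractions give $\lambda_c\bar m_i\bar G_{ii}=(-1)^{i+1}$, with corrections that decay exponentially away from the ends. The first trace is therefore $S=\epsilon\sum_{i=2}^{2n}(-1)^{i+1}\xi_i$ up to $O(\epsilon)$. Its change with $u$ is $O(n\epsilon^3)$ plus a centered term that is bounded by $Ct$ and has variance $O(n\epsilon^4)$.

The second term is bounded by $Ct$ and changes with $u$ by $O(n\epsilon^3)$. Its mean is $ts^2/2+o(1)$, and its variance is $O(n\epsilon^4)$ because $\bar G_{ij}$ decays exponentially. Thus

$$
\ln w=t(1-r^2)u^2+S+\tfrac12ts^2+R,\tag{24}
$$

where $\sup_u|R|$ is bounded and tends to zero in probability.

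By the central limit theorem, $S$ becomes Gaussian with variance $ts^2$, independently of $X_L$ and $X_R$. Hoeffding's lemma keeps all its exponential moments bounded.

Next, $\partial_\lambda\ln w={\rm tr}[G\,{\rm diag}(m_i)]$ differs from its clean value by $O(n\epsilon)$, and that value is $O(1+n\epsilon)$. So $|\partial_\lambda\ln w|\le C/\epsilon$, and $\partial_\lambda F=m/(1-r)+o(1)$. In particular, $\Omega=[m/(1-r)+o(1)]\Delta$ throughout $[\lambda_-,\lambda_+]$.

Put $w_R=w(\lambda_R)$ and $d=f_L(\lambda_R)/(\lambda_Rm\epsilon)$. Equation (7) now gives, uniformly,

$$
\mathcal H=e^{O(|d|)+o(1)}\frac{\delta w_R}{\sqrt{\delta^2w_R^2+d^2}}.\tag{25}
$$

By Eq. (5), $d=\xi_1+Z$, where $Z$ and $w_R$ do not depend on $\xi_1$. By Eq. (23), $Z=(X_L-\xi_1)-X_R+o(1)$ and $u(\lambda_R)=-X_R+o(1)$.

The average of Eq. (25) over $\xi_1$ is dominated by a logarithm at $d=0$. It equals

$$
2\delta w_R\ln\frac1{\delta w_R}\,[\rho(-Z)+o(1)]
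$$

whenever $-Z$ tends to a continuity point of $\rho$. This happens almost surely in the limit, since $X'$ has a density.

The same average is always at most $C\delta\ln(1/\delta)\,w_R(1+|\ln w_R|)$. The exponential moments of $S$ therefore allow the limit to pass through the remaining average. Using Eq. (24) and $\langle\rho(x-X+\xi_1)\rangle=p_X(x)$, we obtain

$$
\langle\mathcal H\rangle=[1+o(1)]\;2\delta\ln(1/\delta)\;e^{ts^2}\int p_X(x)^2e^{t(1-r^2)x^2}dx .
$$

The right side of Eq. (21) has the same asymptotic form, which completes the proof.

Two further results follow. First, Eq. (23) and the bound on $\delta w$ did not require $t$ to be bounded. They give

$$
\Delta E=\frac{(1-r^2)\epsilon}{\sqrt r}\Big[\sqrt{\delta^2+(X_L-X_R)^2}+o(1+\delta)\Big].
$$

Hence $\langle\Delta E^2\rangle/(4\tau^2+\sigma^2)\to1$ as $\epsilon\to0$ and $n\to\infty$ at any relative rate.

Second, at $\lambda=a$ and $\lambda=b$, the variable $-u$ tends to the two extreme values of $X$. Averaging $w$ with Eq. (24) and comparing with Eq. (14) determines $\gamma$ up to $\epsilon^2[O(1/t)+o(1)]$. Letting $\epsilon\to0$ and then $t\to\infty$ gives

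$$
\kappa=\ln\frac1r-\epsilon^2\big[s^2+(1-r^2)\max X^2\big]+o(\epsilon^2).\tag{26}
$$

## 5. Discussion and Conclusion

The splitting and the hybridization of the edge doublet respond differently to mass disorder. The splitting is set by the masses near the two ends, and the two-level model captures it at weak disorder. The hybridization samples the entire chain, and the two-level model misses its exponential rate.

Equation (26) separates two causes. The term $s^2$ is the enhancement of tunneling by bulk disorder, familiar at fixed energy [12,13]. The second term comes from realizations in which both edge frequencies are displaced toward a band, where the modes penetrate farther. For separated discrete masses, a third mechanism takes over, and nearly mirror-symmetric chains dominate the average.

At $t=0$, the factor in Eq. (22) is 1 for a Gaussian $p_X$ and $\sqrt{\pi/3}\simeq1.02$ for a flat one. This is consistent with the success of Eq. (1) for the short chain studied in Ref. [5]. The discrepancy grows with length, and a chain of about twenty blocks with two light-mass values would already show it in an ensemble average.

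Our analysis assumes identical springs and no damping. It does not cover overlapping light and heavy ranges or the threshold itself. Below threshold, it also leaves open the exact rate for discrete distributions that violate Eq. (17), where mirror symmetry and the lower bound in Eq. (15) still limit the decay.
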